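\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand\g{\mathfrak g}
\newcommand\h{\mathfrak h}
\newcommand\n{\mathfrak n}
\newcommand\cc{\mathfrak c}
\newcommand\s{\sigma}
\newcommand\ov{\overline}
\newcommand\half{\tfrac12}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\DeclareMathOperator{\sdim}{sdim}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\ad}{ad}

\begin{document}
\title[Structure constants and the Very Strange Formula]
{Structure constants and the Very Strange Formula for Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
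By summing a numerical identity against the squares of the structure
constants, we obtain an elementary proof of the very strange formula of Kac,
M\"oseneder Frajria and Papi, valid for every finite-dimensional quadratic Lie
superalgebra.
\end{abstract}
\maketitle

\section{Introduction}
This note gives a short proof of the strange and very strange formulas for Lie
superalgebras. Both formulas come from the theory of a complex simple Lie
algebra $\g$. If $\kappa$ is its Killing form and $\rho$ its Weyl vector, the
\emph{strange formula} of Freudenthal and de Vries \cite{FdV} reads
$$\kappa(\rho,\rho)=\frac{\dim\g}{24};$$
other proofs appear in \cite{FS}, \cite{Bu}. The \emph{very strange formula},
due to Kac \cite{K} and Kac--Peterson \cite{KP}, is a version twisted by an
automorphism $\s$ of finite order. It expresses the square length of a vector
$\rho_\s$ through the dimensions of the eigenspaces of $\s$, and it was first
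obtained from modular forms.

For basic classical Lie superalgebras, Kac and Wakimoto \cite{KW} checked the
strange formula case by case. Kac, M\"oseneder Frajria and Papi \cite{KMP},
extending their method from \cite{KMP0}, then treated all quadratic Lie
superalgebras of \emph{basic type}, meaning that $\g$ is a completely reducible
$\g_0$-module. They proved that, for an indecomposable elliptic automorphism
$\s$ preserving the form,
\begin{equation}\label{intro}
\|\rho_\s\|^2=g\Big(\frac{\sdim\g}{12}-2z(\g,\s)\Big).
\end{equation}
Here $2g$ is the eigenvalue of the Casimir operator on $\g$, and $\rho_\s$,
$z(\g,\s)$ are recalled in \eqref{rhoz}. Their argument first analyzes the
structure of $\g$ through the classification of simple Lie superalgebras. It
then computes the square of a Dirac operator on a twisted module over a vertex
algebra. Later Meyer \cite{M} proved the untwisted formula with Clifford
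algebras, for basic colour Lie algebras with nondegenerate Killing form.

We derive \eqref{intro} by taking supertraces in the adjoint representation. To
each vector $x_i$ of a suitable basis we attach a number
$r_i\in[-\half,\half]$, and to each triple of indices the ``square'' $w_{ijk}$
of the corresponding structure constant. There are two observations.
\begin{enumerate}
\item[(a)] If $w_{ijk}\ne0$, then $r_i+r_j+r_k=\pm\half$, except that the sum
is $0$ when one of the three vectors lies in the Cartan part.
\item[(b)] By the Jacobi identity, $\sum r_ir_jw_{ijk}=-2\|\rho_\s\|^2$.
\end{enumerate}
Expanding $\sum(r_i+r_j+r_k)^2w_{ijk}$ then gives the formula (Theorem
\ref{main}). No vertex algebra, Clifford algebra or classification is involved.
The basic type hypothesis is never used, so we drop it. We do not reprove the
results of \cite{KMP} on the Dirac operator itself.

The closest earlier calculation we know is Getzler's \cite[\S2]{G}. For a Manin
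triple of Lie algebras, he contracts the Jacobi identity to relate the trace of
the Killing form to the square length of an analogue of $\rho$. His identities
imply the classical strange formula, and (b) is a twisted super version of his
Lemma 2.2. Observation (a) is the three-term property of the sawtooth function,
familiar from the theory of Dedekind sums \cite{RG}. Sums of squared structure
constants weighted by Bernoulli polynomials also occur in two-loop calculations
in gauge theory; see e.g.\ \cite{DGK}.

\section{Setup}\label{setup}
Throughout, $\g=\g_0\oplus\g_1$ is a nonzero finite-dimensional complex Lie
superalgebra which is \emph{quadratic}: it has an even, supersymmetric,
nondegenerate bilinear form with $([x,y],z)=(x,[y,z])$. Subalgebras and ideals
are understood to be graded.

For a homogeneous basis $\{x_i\}$, define $\{x^i\}$ by $(x_i,x^j)=\delta_{ij}$.
Put $p_i=1$ if $x_i$ is even and $p_i=-1$ if it is odd. For $y\in\g$ and an even
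operator $A$ on $\g$ we have
\begin{equation}\label{expand}
y=\sum_i(y,x^i)x_i,\qquad \str A=\sum_i(x^i,Ax_i).
\end{equation}
The tensor $\sum_i x^i\otimes x_i$ is independent of the basis, and the basis
dual to $\{x^i\}$ is $\{p_ix_i\}$. Hence
\begin{equation}\label{flip}
\sum_i x^i\otimes x_i=\sum_i p_i\,x_i\otimes x^i.
\end{equation}
The Casimir operator is $\Omega_\g=\sum_i\ad x^i\,\ad x_i$. It commutes with
$\ad\g$ and with every automorphism preserving the form.

We fix an automorphism $\s$ which preserves the parity and the form and is
\emph{elliptic}, that is,
$$\g=\bigoplus_{0\le s<1}\g^{\ov s},\qquad
\g^{\ov s}=\ker\big(\s-e^{2\pi\sqrt{-1}s}\big),\quad \ov s=s+\Z\in\R/\Z.$$
As in \cite{KMP}, $\s$ is called \emph{indecomposable} if $\g$ is not the
orthogonal direct sum of two nonzero $\s$-stable ideals.

\begin{lemma}\label{eigen}
If $\s$ is indecomposable, then $\Omega_\g$ has only one eigenvalue.
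\end{lemma}
\begin{proof}
By invariance of the form and \eqref{flip},
$$(x,\Omega_\g y)=\sum_i([[x,x^i],x_i],y)=\sum_ip_i([x_i,[x^i,x]],y)
=(\Omega_\g x,y).$$
So the generalized eigenspaces of $\Omega_\g$ are mutually orthogonal. They are
$\s$-stable ideals, hence there is only one.
\end{proof}

Fix a Cartan subalgebra $\h$ of the Lie algebra $\g^{\ov0}_0$. For
$\alpha\in\h^*$, write $V[\alpha]$ for the generalized weight space of a
finite-dimensional $\h$-module $V$. We use the following standard facts (cf.\
\cite[Ch.~VII, \S\S1--2]{Bo}): $V=\bigoplus_\alpha V[\alpha]$, and
\begin{equation}\label{weights}
\big[\g[\alpha],\g[\beta]\big]\subset\g[\alpha+\beta],\qquad
(\g[\alpha],\g[\beta])=0\ \text{ if }\alpha+\beta\ne0,\qquad
\g^{\ov0}_0[0]=\h.
\end{equation}
Moreover $(\g^{\ov s},\g^{\ov t})=0$ unless $s+t\in\Z$. It follows that the form
is nondegenerate on $\h$. For $\lambda\in\h^*$ we define $h_\lambda\in\h$ by
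$(h_\lambda,h)=\lambda(h)$ for $h\in\h$, and set
$\|\lambda\|^2=\lambda(h_\lambda)$.

\section{Triangular decompositions}
The vector $\rho_\s$ depends on a choice of a positive part of $\g^{\ov0}$. We
list the properties of this choice that we need, and prove the formula for every
choice having them.

\begin{defi}\label{tri}
A \emph{triangular decomposition} of $\g^{\ov0}$ is a vector space decomposition
$\g^{\ov0}=\n_+\oplus\cc\oplus\n_-$ into subalgebras such that
\begin{enumerate}
\item $\cc$ is nilpotent, $\cc_0=\h$, and $[\cc,\n_\pm]\subset\n_\pm$;
\item $\n_+$ and $\n_-$ are isotropic and orthogonal to $\cc$.
\end{enumerate}
\end{defi}

\begin{prop}
$\g^{\ov0}$ has a triangular decomposition.
\end{prop}
\begin{proof}
Take an $\R$-linear map $\ell:\h^*\to\R$ vanishing at no nonzero weight of
$\g^{\ov0}$, and set
$$\cc=\g^{\ov0}[0],\qquad \n_\pm=\bigoplus_{\pm\ell(\alpha)>0}\g^{\ov0}[\alpha].$$
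Everything except the nilpotency of $\cc$ follows from \eqref{weights}. Engel's
theorem says that a finite-dimensional Lie superalgebra is nilpotent if its
homogeneous elements are ad-nilpotent \cite[Ch.~III, \S2]{S}. For even
$x\in\cc$, the operator $\ad x$ is nilpotent on $\cc$ by the definition of
$\cc$. For odd $x$ we use $(\ad x)^2=\half\ad[x,x]$.
\end{proof}

Fix any triangular decomposition. Following \cite{KMP}, put
$$\rho^{\ov0}=\half\sum_\alpha(\sdim\n_+[\alpha])\,\alpha,\qquad
\rho^{\ov s}=\half\sum_\alpha(\sdim\g^{\ov s}[\alpha])\,\alpha\quad(0<s<1),$$
\begin{equation}\label{rhoz}
\rho_\s=\sum_{0\le s\le\frac12}(1-2s)\rho^{\ov s},\qquad
z(\g,\s)=\frac14\sum_{0\le s<1}s(1-s)\sdim\g^{\ov s}.
\end{equation}

\begin{rem}\label{compare}
In \cite{KMP}, $\rho_\s$ is defined by means of a decomposition
$\g^{\ov0}=\n_+\oplus\h\oplus\n_-$ where $\n_\pm$ are subalgebras spanned by
$\h$-weight vectors, with zero weight spaces chosen to be odd and isotropic.
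Every such decomposition is triangular in our sense, with $\cc=\h$. Indeed, (1)
is clear, and $(\h,\n_\pm)=0$ by weight and parity. If $x,y\in\n_+$ have the same
parity and weights $\alpha,-\alpha$ with $\alpha\ne0$, then
$[x,y]\in\h\cap\n_+=0$. So $\alpha(h)(x,y)=(h,[x,y])=0$ for all $h\in\h$, whence
$(x,y)=0$. Thus $\n_+$ is isotropic, and likewise $\n_-$.
\end{rem}

Call $\n_+$, $\cc$, $\n_-$ and the spaces $\g^{\ov s}$, $0<s<1$, the
\emph{blocks} of $\g$. Each block is stable under $\ad\cc$. Each is orthogonal to
all blocks but one, its \emph{dual}: the form pairs $\n_+$ with $\n_-$, $\cc$
with itself, and $\g^{\ov s}$ with $\g^{\ov{1-s}}$. Let $R$ be the operator on
$\g$ given by the scalars
$$R=\pm\half\ \text{ on }\n_\pm,\qquad R=0\ \text{ on }\cc,\qquad
R=\half-s\ \text{ on }\g^{\ov s}\quad(0<s<1).$$
Then
\begin{equation}\label{rhotrace}
\str\big((\ad h)R\big)=2\rho_\s(h)\qquad(h\in\h).
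\end{equation}
To see this, note that the blocks with $R>0$ contribute $\rho_\s(h)$, by
\eqref{rhoz}. Their duals contribute the same amount, since passing to the dual
block changes the sign both of $R$ and of the weights.

\section{The structure constants}
From now on $\{x_i\}$ is a homogeneous basis of generalized weight vectors, each
lying in a block. Then $x^i$ lies in the dual block, and has the same parity as
$x_i$ and the opposite weight. Let $P$ be the projection onto $\cc$ along the
other blocks, and write
$$Rx_i=r_ix_i,\qquad Px_i=e_ix_i.$$
Thus $e_i\in\{0,1\}$ and $Rx^i=-r_ix^i$. Define
$$\phi(x,y,z)=([x,y],z)=(x,[y,z]),\qquad
w_{ijk}=\phi(x^i,x^j,x^k)\,\phi(x_k,x_j,x_i).$$

\begin{lemma}\label{w}
The number $w_{ijk}$ is symmetric in $i,j,k$. If $A$ is an operator with
$Ax_i=a_ix_i$ and the $b_j$ are scalars, then
\begin{equation}\label{contract}
\sum_{i,j,k}a_ib_jw_{ijk}=\str\Big(\sum_jb_j(\ad x^j)(\ad x_j)A\Big).
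\end{equation}
In particular, $\sum_{i,j,k}a_iw_{ijk}=\str(\Omega_\g A)$.
\end{lemma}
\begin{proof}
Exchanging two adjacent arguments of $\phi$ leaves it unchanged if both are odd,
and changes its sign otherwise. So exchanging $i,j$, or $j,k$, multiplies both
factors of $w_{ijk}$ by the same sign. Next, the first formula in \eqref{expand}
gives
$$\sum_kw_{ijk}=\sum_k([x^i,x^j],x^k)(x_k,[x_j,x_i])
=([x^i,x^j],[x_j,x_i])=(x^i,[x^j,[x_j,x_i]]).$$
Multiply by $a_ib_j$, sum over $i,j$, and use the second formula in
\eqref{expand}.
\end{proof}

\begin{lemma}\label{cross}
$\displaystyle\sum_{i,j,k}r_ir_jw_{ijk}=-2\|\rho_\s\|^2$.
\end{lemma}
\begin{proof}
Applying the map $x\otimes y\mapsto(\ad x)(\ad Ry)$ to \eqref{flip}, we get
$$\sum_jr_j(\ad x^j)(\ad x_j)=-\sum_jp_jr_j(\ad x_j)(\ad x^j).$$
Each side equals the average of the two. By the Jacobi identity this average is
$\ad u$, where $u=\half\sum_jr_j[x^j,x_j]$. Each $[x^j,x_j]$ is even, fixed by
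$\s$ and of weight zero, so $u\in\h$. For $h\in\h$,
$$2(u,h)=\sum_jr_j(x^j,[x_j,h])=-\str\big((\ad h)R\big)=-2\rho_\s(h),$$
and therefore $u=-h_{\rho_\s}$. By \eqref{contract} and \eqref{rhotrace}, the sum
in the statement is $\str((\ad u)R)=2\rho_\s(u)=-2\|\rho_\s\|^2$.
\end{proof}

\section{The very strange formula}
The following is the numerical identity to be summed against $w_{ijk}$.

\begin{prop}\label{three}
If $w_{ijk}\ne0$, then
\begin{equation}\label{key}
4(r_i+r_j+r_k)^2=1-(e_i+e_j+e_k)+2e_ie_je_k.
\end{equation}
\end{prop}
\begin{proof}
We have $([x_i,x_j],x_k)\ne0$. Suppose first that one of the three vectors lies
in $\cc$; by symmetry we may take it to be $x_i$. Then $[x_i,x_j]$ lies in the
block of $x_j$, so $x_j$ and $x_k$ lie in dual blocks. Hence $r_i=0$,
$r_j+r_k=0$, $e_i=1$ and $e_j=e_k$. Both sides of \eqref{key} are then $0$.

Suppose now that none of them lies in $\cc$. On each block other than $\cc$ we
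have $\s=-e^{-2\pi\sqrt{-1}R}$. Since $\s$ preserves $\phi$, it follows that
$r_i+r_j+r_k\in\half+\Z$. This sum lies in $[-\frac32,\frac32]$, and it equals
$\pm\frac32$ only if all three vectors lie in $\n_\pm$. That is impossible,
because $\phi$ vanishes on an isotropic subalgebra. So the sum is $\pm\half$, and
both sides of \eqref{key} are $1$.
\end{proof}

\begin{theorem}\label{main}
Let $\g$ be a finite-dimensional quadratic Lie superalgebra and $\s$ an elliptic
automorphism preserving the form. For every triangular decomposition of
$\g^{\ov0}$,
\begin{equation}\label{general}
\|\rho_\s\|^2=\sum_{0\le s<1}\Big(\frac1{24}-\frac{s(1-s)}4\Big)
\str\big(\Omega_\g|_{\g^{\ov s}}\big).
\end{equation}
Suppose that $\s$ is indecomposable or, more generally, that $\Omega_\g$ has only
one eigenvalue. Call this eigenvalue $2g$, and put $\rho=\rho_{\mathrm{Id}}$.
Then the following hold.

\smallskip
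(Strange formula).
\begin{equation}\label{sf}
\|\rho\|^2=\frac g{12}\sdim\g.
\end{equation}

(Very strange formula).
\begin{equation}\label{vsf}
\|\rho_\s\|^2=g\Big(\frac{\sdim\g}{12}-2z(\g,\s)\Big).
\end{equation}
\end{theorem}

\begin{rem}
By Remark \ref{compare}, this contains the main theorem of \cite{KMP}. For a
reductive Lie algebra and $\s=\mathrm{Id}$, formula \eqref{general} is Kostant's
version of the strange formula \cite{Ko}.
\end{rem}

\begin{proof}[Proof of Theorem \ref{main}]
Multiply \eqref{key} by $w_{ijk}$ and sum over $i,j,k$. As $w_{ijk}$ is
symmetric, the result is
$$12\sum r_i^2w_{ijk}+24\sum r_ir_jw_{ijk}
=\sum w_{ijk}-3\sum e_iw_{ijk}+2\sum e_ie_je_kw_{ijk}.$$
By Lemma \ref{w}, applied to the quadratic Lie superalgebra $\cc$, the last sum is
$\str\Omega_\cc$. It vanishes because $\cc$ is nilpotent, so that $\Omega_\cc$ is
a nilpotent operator. Lemmas \ref{w} and \ref{cross} evaluate the other four sums
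and give
$$48\|\rho_\s\|^2=\str\big(\Omega_\g(12R^2+3P-1)\big).$$
The operator $12R^2+3P-1$ equals $2$ on $\n_\pm$ and on $\cc$, hence on
$\g^{\ov0}$. On $\g^{\ov s}$, $0<s<1$, it equals $12(\half-s)^2-1=2-12s(1-s)$.
Since $\Omega_\g$ preserves each $\g^{\ov s}$, we obtain \eqref{general}.

If $\s$ is indecomposable, $\Omega_\g$ has only one eigenvalue by Lemma
\ref{eigen}. When $2g$ is the only eigenvalue, we have
$\str(\Omega_\g|_{\g^{\ov s}})=2g\sdim\g^{\ov s}$, whether or not $\Omega_\g$ is
diagonalizable. Then \eqref{general} becomes \eqref{vsf}. Finally,
\eqref{general} does not require indecomposability, so it also applies to the
identity automorphism, and this gives \eqref{sf}.
\end{proof}

\end{document}
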